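\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of the covering threshold of a directed acyclic graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a directed acyclic graph (dag) with $h$ vertices, $m$ edges and fractional arboricity $a(H)$, other than a rooted star, and let $G$ be the random directed graph with $n$ vertices and edge probability $n^{-1/a^*}$. Yuster proved that if $a^*>a(H)$, then for some $c^*>0$ the following holds asymptotically almost surely. For any $c^*\log n$ acyclic subgraphs of $G$, some $H$-copy of $G$ has at most $s(H)=m/2+O(m^{4/5}h^{1/5})<m$ edges in each of them.
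\begin{itemize}
\item We give a short proof of this theorem, which also improves the bound to $\min\{m-1,(m+h-1)/2\}$. The new ingredient is that every dag has a cut whose two directions differ by at most one edge.
\item Yuster's companion statement, that one acyclic subgraph covers all $H$-copies when $H$ is totally balanced and $a^*<a(H)$, is false already for the transitive triangle. We prove that a bounded number of acyclic subgraphs suffices, so the location of the threshold is unchanged. In general, our bound has the optimal order of growth as $a^*$ approaches $a(H)$.
\end{itemize}
\end{abstract}

\section{Introduction}

Directed graphs in this paper are finite and have no loops or parallel edges, though two opposite edges are allowed. A {\em dag} is a directed graph without directed cycles. We write $D_n$ for the complete directed graph on $[n]$ and $T_n$ for the transitive tournament. Logarithms are in base $2$.

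We view a permutation $\pi$ of the vertices of $G$ as a left-to-right ordering, and call an edge $(u,v)$ {\em forward} in $\pi$ if $u$ precedes $v$. The forward edges form an acyclic subgraph, and every acyclic subgraph is contained in one of this kind. Covering by acyclic subgraphs is therefore the same as covering by permutations.

Throughout, $H$ is a dag with $h$ vertices, $m\ge 2$ edges and no isolated vertices. A permutation {\em covers} an $H$-copy if all edges of the copy are forward in it. Let $\tau(H,G)$ be the least number of permutations that together cover all $H$-copies of $G$. A random permutation covers a given copy with probability at least $1/h!$, and $D_n$ has at most $n^h$ copies, so for every $n$-vertex $G$,
\begin{equation}\label{e:upper}
\tau(H,G)\le\tau(H,D_n)\le \lceil h\cdot h!\,\ln n\rceil\;.
\end{equation}
Spencer \cite{spencer} showed that $\tau(T_h,D_n)=\Theta(\log n)$, and the constants were later improved in, among others, \cite{furedi,radha,tarui}. He also showed that $O(\log\log n)$ permutations suffice when $H$ is a {\em rooted star}, that is, when all edges of $H$ have the same tail or all have the same head.

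Yuster \cite{yuster} studied $\tau(H,G)$ for $G\sim\vec G(n,p)$, where each edge of $D_n$ is present independently with probability $p$. {\em Almost surely} will mean with probability tending to $1$ as $n\to\infty$. The relevant parameters are the following.

\begin{definition}
For a directed graph $F$ and $U\subseteq V(F)$, let $e(U)$ be the number of edges inside $U$. The {\em fractional arboricity} and the {\em maximal density} of $F$ are
$$
a(F)=\max_{|U|\ge2}\frac{e(U)}{|U|-1}\;,\qquad \rho(F)=\max_{|U|\ge1}\frac{e(U)}{|U|}\;.
$$
If $U=V(F)$ attains the first maximum, $F$ is {\em totally balanced}. The {\em skewness} $s(F)$ is the least $s$ for which $V(F)$ can be colored so that every permutation in which the color classes are intervals has at most $s$ forward edges.
\end{definition}

The main theorem of Yuster \cite[Theorem 1.6]{yuster}\footnote{Statement numbers in \cite{yuster} and \cite{GMT} refer to the arXiv versions.} concerns a dag $H$ other than a rooted star and $a^*>a(H)$. It says that for some $c^*>0$, almost surely every set of at most $c^*\log n$ permutations leaves an $H$-copy of $\vec G(n,n^{-1/a^*})$ with at most $s(H)$ forward edges in each of them, where $s(H)=m/2+O(m^{4/5}h^{1/5})<m$. Our purpose is to give a short proof of this theorem, in the following stronger form.

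\begin{theorem}\label{t:main}
For every $H$ there is an integer $\sigma(H)$ with
$$
\frac m2\le\sigma(H)\le\min\left\{s(H),\frac{m+h-1}{2}\right\},
$$
and with $\sigma(H)<m$ unless $H$ is a rooted star, for which the following holds. Let $a^*>a(H)$ and $0<c^*<(1-a(H)/a^*)/(h-1)$. Almost surely $G\sim\vec G(n,n^{-1/a^*})$ is such that for every set $X$ of at most $c^*\log n$ permutations, some $H$-copy of $G$ has at most $\sigma(H)$ forward edges in each $\pi\in X$.
\end{theorem}

Since $h\le 2m$, we have $h/2\le m^{4/5}h^{1/5}$, so this contains Yuster's theorem. Together with \eqref{e:upper}, it gives $\tau(H,G)=\Theta(\log n)$ almost surely unless $H$ is a rooted star, which is \cite[Theorem 1.4]{yuster}.

We keep Yuster's plan of finding large vertex sets that no permutation of $X$ interleaves, and then finding an $H$-copy across them by Janson's inequality. The difference is in how $H$ is divided among the sets. In \cite{yuster}, $H$ is divided into many classes at once. This requires a random coloring, a variance estimate for the edges between every two classes, an optimization of the number of colors, and a second induction to produce many mutually separated sets. We cut $H$ in two and recurse. By the pigeonhole principle, one can always cut so that the two directions differ by at most one edge, and nothing more is needed. Since every vertex of $H$ ends up with its own set, the use of Janson's inequality also reduces to a single estimate with no cases.

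Two of the devices are borrowed. Separating two sets by repeated halving is from \cite[Lemma 4.1]{yuster}; it also appears in the work of Gir\~ao, Michel and Tamitegama \cite{GMT}, who apply it recursively to problems on shattering. Our balanced cut is found by reordering a zero-sum sequence so that its partial sums stay small. This is the standard argument for Lambert's bound on minimal zero-sum sequences of integers \cite{lambert,PT}.

We turn to the other side of the threshold. Theorem 1.5 of \cite{yuster} asserts that if $H$ is totally balanced, is not a rooted star, and $0<a^*<a(H)$, then almost surely $\tau(H,G)\le1$. This statement cannot be reproved, because it is false. The dag $T_3$ is totally balanced with $a(T_3)=3/2$, and yet:

\begin{proposition}\label{p:counter}
If $4/3<a^*<3/2$, then almost surely $G\sim\vec G(n,n^{-1/a^*})$ has $\tau(T_3,G)\ge2$.
\end{proposition}

The obstruction is a directed $2$-cycle whose two vertices have a common out-neighbor. The next theorem is a correct replacement. A {\em grading} of a directed graph is an integer function $g$ on its vertices with $g(v)=g(u)+1$ for every edge $(u,v)$, and the graph is {\em graded} if it has one. Examples are oriented trees, and bipartite graphs oriented from one side to the other.

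\begin{theorem}\label{t:sparse}
Let $H$ be totally balanced, let $0<a^*<a(H)$, and put $K=\lfloor a(H)/(a(H)-a^*)\rfloor$. Almost surely $G\sim\vec G(n,n^{-1/a^*})$ has
$$
\tau(H,G)\le\tau(H,D_K)\le\lceil h\cdot h!\,\ln K\rceil\;.
$$
If $H$ is also graded, then almost surely $\tau(H,G)\le1$.
\end{theorem}

Thus, for totally balanced dags other than rooted stars, $\tau(H,G)$ does jump from bounded to logarithmic at $a^*=a(H)$. We shall see that the order $\log K$ cannot be improved in general.

Section \ref{s:sparse} proves Theorem \ref{t:sparse}. Section \ref{s:skew} defines $\sigma(H)$ and bounds it, and Section \ref{s:main} completes the proof of Theorem \ref{t:main}. These two sections do not depend on Section \ref{s:sparse}, and the only outside result they use is Janson's inequality. Section \ref{s:final} contains the proof of Proposition \ref{p:counter}, some remarks on sharpness, and open problems.

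\section{Proof of Theorem \ref{t:sparse}}\label{s:sparse}

Write $a=a(H)$, so that $m=a(h-1)$. A subgraph of $H$ with $j$ vertices and $q$ components has at most $a(j-q)$ edges, where components are those of the underlying graph. In particular, $H$ is connected. A {\em cluster} is a union of $H$-copies $H_1,\ldots,H_t$ in which each copy after the first shares a vertex with an earlier one.

\begin{lemma}\label{l:cluster}
A cluster with $v$ vertices has at least $a(v-1)$ edges. If $H$ is graded and the cluster is not, then it has at least $av$ edges.
\end{lemma}
\begin{proof}
The copy $H_1$ has $a(h-1)$ edges. Add the other copies in order. Suppose that the intersection $J$ of $H_i$ with the current union has $j$ vertices and $q\ge1$ components. Then $H_i$ adds $h-j$ vertices and at least
$$
m-a(j-q)=a(h-j)+a(q-1)
$$
edges. This gives at least $a(v-1)$ edges in total, and at least $av$ if $q\ge2$ at some step. If $H$ is graded and $q=1$ at every step, then the cluster is graded by induction. Indeed, gradings of $H_i$ and of the current union differ by a constant on the connected graph $J$, so after a shift they combine into one grading.
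\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{t:sparse}]
The expected number of copies in $G$ of a fixed directed graph with $v$ vertices and $e$ edges is at most $n^{v-e/a^*}$. Hence, almost surely,
\begin{equation}\label{e:sparse}
\text{every subgraph of $G$ with $v\le K+h$ vertices has at most $a^*v$ edges.}
\end{equation}
Assume this, and let $G_H$ be the union of all $H$-copies of $G$. Each component of $G_H$ is a cluster. If one of them has more than $K$ vertices, add its copies in order until the number $v$ of vertices first exceeds $K$. Then $a/(a-a^*)<v\le K+h$, and by Lemma \ref{l:cluster} there are at least $a(v-1)>a^*v$ edges, contrary to \eqref{e:sparse}.

So each component has at most $K$ vertices, and its $H$-copies can be covered by $\tau(H,D_K)$ permutations. Concatenating the $i$-th permutations of all components, and appending the remaining vertices of $G$, shows that $\tau(H,G)\le\tau(H,D_K)$. If $H$ is graded, then Lemma \ref{l:cluster} and \eqref{e:sparse} show that every component is graded. Then $G_H$ is acyclic, and one permutation suffices.
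\end{proof}

\section{Nested skewness}\label{s:skew}

A {\em cut} $(S,T)$ of a directed graph is a partition of its vertices into two nonempty sets, and $e(S,T)$ is the number of edges from $S$ to $T$. In this section $F$ is any dag, possibly with isolated vertices.

\begin{definition}[nested skewness]
Put $\sigma(F)=0$ if $F$ has one vertex, and otherwise
\begin{equation}\label{e:sigma}
\sigma(F)=\min_{(S,T)}\Big(\sigma(F[S])+\sigma(F[T])+\max\{e(S,T),e(T,S)\}\Big),
\end{equation}
where $(S,T)$ ranges over the cuts of $F$.
\end{definition}

By induction, $|E(F)|/2\le\sigma(F)\le|E(F)|$. The following lemma is the key to a better upper bound.

\begin{lemma}\label{l:cut}
Every dag with $f\ge2$ vertices has a cut with $|e(S,T)-e(T,S)|\le1$.
\end{lemma}
\begin{proof}
Let $\delta(v)$ be the out-degree of $v$ minus its in-degree. Then $|\delta(v)|\le f-1$, the values of $\delta$ sum to zero, and $e(S,T)-e(T,S)=\sum_{v\in S}\delta(v)$ for every cut.

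List the vertices as $v_1,\ldots,v_f$, writing $z_i=\delta(v_1)+\cdots+\delta(v_i)$ and $z_0=0$, by the following rule. If $z_{i-1}\le0$, choose an unused $v_i$ with $\delta(v_i)\ge0$, and otherwise choose one with $\delta(v_i)<0$. This is possible because the unused values sum to $-z_{i-1}$. By induction, all of $z_1,\ldots,z_f$ lie in $[2-f,f-1]$. This interval has length less than $2(f-1)$, so $|z_j-z_i|\le1$ for some $1\le i<j\le f$. Take $S=\{v_{i+1},\ldots,v_j\}$, which is nonempty and misses $v_1$.
\end{proof}

\begin{lemma}\label{l:sigma}
Let $F$ be a dag with $f$ vertices and $e$ edges.
\begin{itemize}
\item[(i)] $\sigma(F)\le(e+f-1)/2$.
\item[(ii)] $\sigma(F)<e$, unless all edges have the same tail or all have the same head.
\item[(iii)] $\sigma(F)\le s(F)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Use induction on $f$, the case $f=1$ being trivial. For the cut of Lemma \ref{l:cut}, the expression in \eqref{e:sigma} is at most
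$$
\frac{e(S)+|S|-1}{2}+\frac{e(T)+|T|-1}{2}+\frac{e(S,T)+e(T,S)+1}{2}=\frac{e+f-1}{2}\;.
$$

(ii) Regard the edges as a bipartite graph between tails and heads. It is not a star, so there are edges $(u,v)$ and $(u',v')$ with $u\ne u'$ and $v\ne v'$. The first leaves $S=\{u,v'\}$ and the second enters it. For this cut, the expression in \eqref{e:sigma} is less than $e$.

(iii) We show by induction on $f$ that for every coloring, some permutation in which the color classes are intervals has at least $\sigma(F)$ forward edges. For $f\ge2$, let $(S,T)$ be a cut in which $S$ is a color class, or any cut if only one color is used. Take such permutations of $F[S]$ and $F[T]$, and concatenate them so that $\max\{e(S,T),e(T,S)\}$ crossing edges are forward.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

Let $F$ be a directed graph. A {\em $k$-frame} for $F$ is a family $(A_v)_{v\in V(F)}$ of pairwise disjoint $k$-subsets of $[n]$. Choosing one vertex from each $A_v$ to play the role of $v$ gives an $F$-copy of $D_n$, which we call a {\em transversal copy}. We first find a frame all of whose transversal copies are poorly covered. We then show that every frame has a transversal copy in $G$.

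\begin{lemma}\label{l:frame}
Let $F$ be a dag with $f$ vertices and let $X$ be a set of $x$ permutations of $[n]$. Every $W\subseteq[n]$ with $|W|\ge2^{(x+1)(f-1)}k$ contains a $k$-frame for $F$ in which every transversal copy has at most $\sigma(F)$ forward edges in each $\pi\in X$.
\end{lemma}
\begin{proof}
Use induction on $f$, the case $f=1$ being trivial. Put $\ell=2^{(x+1)(f-2)}k$ and take disjoint $A,B\subseteq W$ of size $2^x\ell$ each. For each $\pi\in X$ in turn, read $\pi$ from the left until half of one of the two current sets has been seen. Keep that half, and keep the last half of the other set. At the end $|A|=|B|=\ell$, and in each $\pi\in X$ one of $A,B$ entirely precedes the other.

Let $(S,T)$ attain the minimum in \eqref{e:sigma}. By induction, choose a frame for $F[S]$ in $A$ and a frame for $F[T]$ in $B$. Together they form a frame for $F$. In each $\pi\in X$, a transversal copy has at most $\sigma(F[S])$ forward edges inside $A$, at most $\sigma(F[T])$ inside $B$, and exactly $e(S,T)$ or $e(T,S)$ between $A$ and $B$.
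\end{proof}

We use Janson's inequality in the following form \cite[Theorem 2.18]{JLR}. Let $R$ be a random subset of a finite set whose elements are chosen independently, and let $E_1,\ldots,E_t$ be nonempty subsets. Put $\mu=\sum_i\Pr[E_i\subseteq R]$ and $\Delta=\sum\Pr[E_i\cup E_j\subseteq R]$, the latter summed over all ordered pairs $(i,j)$ with $E_i\cap E_j\ne\emptyset$, including $i=j$. Then the probability that $R$ contains no $E_i$ is at most $\exp(-\mu^2/\Delta)$.

\begin{lemma}\label{l:janson}
Let $F$ be a directed graph with $f$ vertices and $e\ge1$ edges, and fix a $k$-frame for $F$. The probability that $G\sim\vec G(n,p)$ contains no transversal copy is at most $\exp(-\Phi/2^f)$, where $\Phi$ is the minimum of $k^{|U|}p^{e(U)}$ over all $U\subseteq V(F)$ with $e(U)\ge1$.
\end{lemma}
\begin{proof}
Apply Janson's inequality to the edge sets of the transversal copies, so $\mu=k^fp^e$. At most $k^{2f-|U|}$ ordered pairs of copies make the same choice in $A_v$ precisely for $v\in U$, and each such pair shares exactly $e(U)$ edges. Hence
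\[
\Delta\le\sum_{U:\,e(U)\ge1}k^{2f-|U|}p^{2e-e(U)}\le 2^f\mu^2/\Phi\;.\qedhere
\]
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{t:main}]
The bounds on $\sigma(H)$ were proved in Section \ref{s:skew}. Write $a=a(H)$ and $p=n^{-1/a^*}$. Choose $\alpha$ with $a/a^*<\alpha<1-c^*(h-1)$, and put $k=\lceil n^\alpha\rceil$ and $\varepsilon=\alpha-a/a^*$. Then $kp^a\ge n^\varepsilon$, so every $U\subseteq V(H)$ that spans an edge satisfies
$$
k^{|U|}p^{e(U)}\ge k\,(kp^a)^{|U|-1}\ge kn^\varepsilon\;.
$$
There are at most $n^{hk}$ $k$-frames for $H$. By Lemma \ref{l:janson}, the probability that one of them has no transversal copy in $G$ is at most $\big(n^h\exp(-n^\varepsilon/2^h)\big)^k=o(1)$.

Assume, then, that every $k$-frame has a transversal copy in $G$, and let $X$ be any set of $x\le c^*\log n$ permutations. For large $n$ we have $2^{(x+1)(h-1)}k\le2^hn^{c^*(h-1)+\alpha}\le n$, so Lemma \ref{l:frame} applies to $H$ with $W=[n]$. A transversal copy of the resulting frame that lies in $G$ is the required $H$-copy.
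\end{proof}

\section{Concluding remarks and open problems}\label{s:final}

Lemma \ref{l:janson} with $k=\lfloor n/f\rfloor$ gives the familiar fact that, for a fixed directed graph $F$,
\begin{equation}\label{e:small}
\text{if $\rho(F)<a^*$, then almost surely $\vec G(n,n^{-1/a^*})$ contains an $F$-copy.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:counter}]
Let $F$ have vertices $u,v,w$ and edges $(u,v),(v,u),(u,w),(v,w)$. Then $\rho(F)=4/3$, so almost surely $G$ contains $F$. Deleting either $(u,v)$ or $(v,u)$ from $F$ leaves a $T_3$-copy, and no permutation covers both of these copies.
\end{proof}

Excluding directed $2$-cycles does not help. Let $H$ be a directed path with three edges together with an edge from its first vertex to its last. It is totally balanced, with $a(H)=4/3$. Let $F$ be a directed $4$-cycle together with a common out-neighbor of two opposite vertices. Then $\rho(F)=6/5$, and $F$ is the union of two $H$-copies. So almost surely $\tau(H,G)\ge2$ when $6/5<a^*<4/3$.

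The gap in \cite{yuster} is in the proof of Lemma 2.2 there. In the third stage of that proof, the old vertex $v_1$ is counted among the $h_i$ new vertices of a copy. That copy therefore meets the earlier ones in $h-h_i+1$ vertices, while the subsequent edge count assumes $h-h_i$.

In fact, no bound independent of $a^*$ is possible in Theorem \ref{t:sparse}.

\begin{proposition}\label{p:sharp}
There is a totally balanced dag $H$ with $a(H)=2$ such that for all $N\ge3$ and $a^*>2-2/(N+1)^2$, almost surely $G\sim\vec G(n,n^{-1/a^*})$ has $\tau(H,G)>\frac12\log N-1$.
\end{proposition}
\begin{proof}
For a directed graph $Q$ on $[N]$, define $Q^+$ as follows. Take $N$ copies of $T_4$ that share their source and are otherwise disjoint, and let $u_1,\ldots,u_N$ be their sinks. For each edge $(i,j)$ of $Q$, add a directed path of length two from $u_i$ to $u_j$ through a new vertex. The underlying graph of $Q^+$ is an edge-disjoint union of two spanning trees: split each $T_4$ into two spanning trees, and give each of the two resulting trees one edge at every new vertex. Hence $Q^+$ is totally balanced with $a(Q^+)=2$.

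Let $P$ be the directed path on three vertices, and put $H=P^+$ and $F=D_N^+$. Then $H$ is a dag. Also, $F$ has $(N+1)^2$ vertices, so $\rho(F)\le2-2/(N+1)^2$, and by \eqref{e:small} almost surely $G$ contains $F$. For all distinct $i,j,l$, some $H$-copy of $F$ has a directed path through $u_i,u_j,u_l$ in this order. So if $x$ permutations cover all $H$-copies of $F$, their restrictions to $\{u_1,\ldots,u_N\}$ cover all $P$-copies of $D_N$. As $\sigma(P)=1$, Lemma \ref{l:frame} with $k=1$ forces $N<2^{2(x+1)}$.
\end{proof}

With $K$ as in Theorem \ref{t:sparse} and $a^*$ close to $2$, we may take $N=\lceil\sqrt K\rceil-2$. This gives $\tau(H,G)\ge\frac14\log K-O(1)$, which matches the upper bound up to a constant factor.

\begin{problem}
Which totally balanced dags, besides the graded ones, almost surely have $\tau(H,G)\le1$ for every $a^*<a(H)$?
\end{problem}

Finally, consider the sharpness of Theorem \ref{t:main}. The coefficient of $h$ in $(m+h-1)/2$ cannot be lowered, by an example of the kind noted in \cite{yuster}. If $H$ is a star with $m-1$ outgoing edges and one incoming edge, then $(m+h-1)/2=m$, while by \cite{spencer} there are $O(\log\log n)$ permutations such that every $H$-copy has at least $m-1$ forward edges in one of them.

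Yuster \cite[Problem 5.3]{yuster} asked whether the bound $s(T_4)=4$ in his theorem can be replaced by $3$. A negative answer follows from \cite[Theorem 1.7]{GMT}, which provides $O(\sqrt{\log n})$ permutations of $[n]$ that induce at least eight orders on every $4$-set. Only six orders of a $T_4$-copy have exactly three forward edges. So, once the reverse permutations are added, every $T_4$-copy has at least four forward edges in some permutation. We do not know whether $\sigma(H)$ is optimal in this sense for every $H$.

\begin{problem}
For every dag $H$, are there $o(\log n)$ permutations of $[n]$ such that each $H$-copy of $D_n$ has at least $\sigma(H)$ forward edges in one of them?
\end{problem}

\end{document}
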